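\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\title[Finite generation of centralizers]{Finite generation of centralizers in domains of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finitely generated domain of quadratic growth over an algebraically closed field. We prove that every subalgebra of $A$ of Gelfand-Kirillov dimension one is finitely generated, and that the curves defined by these subalgebras have a bounded number of points at infinity. Hence, if $A$ does not satisfy a polynomial identity, the centralizer of each non-scalar element is the coordinate ring of an affine curve. Bell and Small had shown this for graded domains. We need no grading, no noetherian hypothesis, and no restriction on the characteristic or cardinality of the field. As an application, we show that $A$ satisfies the Nullstellensatz. The finite generation theorem fails for domains of cubic growth.
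\end{abstract}
\maketitle

\section{Introduction}

This paper is about commuting elements in domains of small growth. Let $k$ be a field, let $A$ be a finitely generated $k$-algebra, and let $V$ be a finite-dimensional generating subspace that contains $1$. The Gelfand-Kirillov dimension (GK dimension) of $A$ is
\[ \limsup_{n\to\infty}\ \frac{\log\dim V^n}{\log n}, \]
and $A$ has \emph{quadratic growth} if there are $c_1,c_2>0$ with
\[ c_1n^2\ \le\ \dim V^n\ \le\ c_2n^2\qquad\text{for all }n\ge1 . \]
Neither notion depends on $V$. For an arbitrary algebra one takes the supremum of the GK dimensions of its finitely generated subalgebras. Our reference for this material is \cite{KL}.

Suppose that $k$ is algebraically closed. Domains of GK dimension at most one are then commutative, by the theorems of Small and Warfield \cite{SW} and of Tsen. In GK dimension two, Artin and Stafford \cite{AS} described the graded domains. The ungraded ones include the first Weyl algebra, the quantum torus and rings of differential operators on curves, and much less is known about them.

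Write $C(a;A)$ for the centralizer of $a$ in $A$. Its study goes back to the work of Burchnall and Chaundy \cite{BC} on commuting differential operators. For a non-scalar element $a$ of the complex Weyl algebra, Amitsur \cite{Am1} showed that $C(a;A)$ is commutative and is a finite module over $\mathbb C[a]$. It is therefore the coordinate ring of a curve, and this curve has a single point at infinity (see \cite{Mu}).

Bell and Small \cite{BS} proved that part of this picture depends only on growth. If $A$ is a finitely generated domain of GK dimension two that does not satisfy a polynomial identity, then the centralizer of a non-scalar element is a commutative domain of GK dimension one. Related results were obtained by Smoktunowicz \cite{Sm}, and Bell \cite{B1} bounded the GK dimension of centralizers in domains of any finite GK dimension. These theorems do not say that the centralizer is finitely generated, which is what one needs in order to attach a curve to $a$. Bell and Small obtained finite generation for graded domains, and the ungraded case was left open.

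We settle it for all domains of quadratic growth. The result is not special to centralizers, and it comes with a uniform bound. By the \emph{points at infinity} of a finitely generated commutative domain $C$ of dimension one, we mean the places of its field of fractions at which some element of $C$ has a pole.

\begin{thm}\label{thm:main1}
Let $k$ be an algebraically closed field and let $A$ be a finitely generated $k$-algebra that is a domain of quadratic growth. Then every subalgebra of $A$ of GK dimension one is finitely generated. Moreover, there is a number $\ell$, depending only on $A$, such that each of these subalgebras has at most $\ell$ points at infinity.
\end{thm}

\begin{thm}\label{thm:main2}
Let $A$ be as in Theorem \ref{thm:main1}, and suppose that $A$ does not satisfy a polynomial identity. Then for every $a\in A\setminus k$, the centralizer $C(a;A)$ is the coordinate ring of an irreducible affine curve with at most $\ell$ points at infinity.
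\end{thm}

Theorem \ref{thm:main1} has the following consequence, which is classical for uncountable fields \cite{Am2} and whose interest lies in fields such as $\overline{\mathbb Q}$.

\begin{cor}\label{cor:null}
Let $A$ be as in Theorem \ref{thm:main1}. Then $A$ satisfies the Nullstellensatz: every prime factor ring of $A$ has zero Jacobson radical, and every simple $A$-module has endomorphism ring $k$. In particular, $A$ is not a division ring.
\end{cor}

Infinite-dimensional division rings that are finitely generated as algebras over their centres have recently been constructed \cite{OA}; see \cite{GL} for results in the opposite direction.

The difficulty in Theorem \ref{thm:main1} is that growth estimates do not see the problem. The algebra $A$ might contain $(a-\lambda_i)^{-1}$ for infinitely many scalars $\lambda_i$, with these inverses lying so deep in the filtration that they hardly affect $\dim V^n$. We argue differently. The algebra has a module of linear growth, and the behaviour of this module at infinity gives each nonzero element an integer index. On $V^n$ the index takes $O(n)$ values, whereas $V^n$ has dimension of order $n^2$. This forces the index to be constant along some complete curve in $\PP(V^n)$. From that curve we construct an artinian completion of a matrix ring over the quotient division ring of $A$, and the length of the completion bounds the number of poles.

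Several ideas are borrowed. Lemma \ref{lem:denom} is a variant of an estimate of Smoktunowicz and Bell (see \cite[\S2]{B2}). Indices of commensurable subspaces are used as in Tate's treatment of residues \cite{Ta}, and Lemma \ref{lem:tails} is an instance of Furstenberg's correspondence principle \cite{Fu}. The dimension count in Lemma \ref{lem:curve} is in the spirit of purity theorems for Newton polygons \cite{dJO}.

\section{Proofs}

Throughout this section $k$ is algebraically closed, $A$ is a domain of quadratic growth, $V$, $c_1$, $c_2$ are as above, and $\gamma(n)=\dim V^n$. The ring $A$ is an Ore domain \cite[Proposition 4.13]{KL}, and $D$ denotes its quotient division ring. When a matrix size $s$ has been fixed, we write $U_n=M_s(V^n)$ and identify $D$ with the scalar matrices in $M_s(D)$. We write $k[y]_{\le i}$ for the span of $1,y,\dots,y^i$.

Until \S\ref{ss:main} \emph{we assume that $k$ is uncountable}.

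\subsection{Growth estimates}

\begin{lem}\label{lem:denom}
Let $y\in M_s(D)$ be such that $y-\lambda$ is invertible for all $\lambda\in k$, so that $y$ generates a subfield $K=k(y)$. There is a constant $c$ such that for all $i\ge1$:
\begin{enumerate}[{\rm(a)}]
\item there are nonzero $h,h'\in A$ with $k[y]_{\le i}\,h\subseteq U_{ci}$ and $h'\,k[y]_{\le i}\subseteq U_{ci}$;
\item the left $K$-space $KU_i$ and the right $K$-space $U_iK$ have dimension at most $ci$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $y=b^{-1}a$ with $b\in V^e$ and $a\in U_e$. For $\phi\in U_j$, we have $y\phi\in U_j$ exactly when $a\phi$ vanishes in $U_{j+e}/bU_j$. This space has dimension $\epsilon_j=s^2(\gamma(j+e)-\gamma(j))$. By induction on $i$, the $\phi\in U_j$ with $y\phi,\dots,y^i\phi\in U_j$ form a subspace of codimension at most $i\epsilon_j$.

If $J\ge e$, the sum of the $\epsilon_j$ over $J\le j<2J$ is at most $s^2e\gamma(3J)$, so one of these $j$ has $\epsilon_j\le 9s^2ec_2J$. Taking $J$ to be a large constant multiple of $i$, we get $i\epsilon_j<c_1J^2\le\gamma(j)$. The subspace above then contains a nonzero scalar matrix $h\in V^j$. The element $h'$ is found symmetrically. This proves (a).

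If $w_1,\dots,w_r\in U_i$ are left independent over $K$, then the elements $h'y^mw_l$ with $0\le m\le i$ are independent over $k$ and lie in $U_{(c+1)i}$. Hence $r(i+1)\le s^2\gamma((c+1)i)$. Together with the symmetric estimate, this gives (b) after enlarging $c$.
\end{proof}

\begin{lem}\label{lem:field}
Let $C$ be a commutative subalgebra of $A$ whose field of fractions $F$ has transcendence degree one over $k$. Then $FV^{n+1}\ne FV^n$ for all $n\ge0$, and $F$ is a finitely generated extension of $k$.
\end{lem}

\begin{proof}
If $FV^{n+1}=FV^n$, then $FA$ is finite-dimensional over $F$, and $A$ embeds in a matrix ring over $F$. This forces $A$ to have GK dimension at most one, which is false. So $V^n$ contains elements $v_0,\dots,v_n$ that are left independent over $F$.

Choose $a\in C\setminus k$, say $a\in V^e$. Suppose that $w_1,\dots,w_r\in C\cap V^l$ are independent over $k(a)$. The elements $a^iw_jv_m$ with $0\le i\le n$ are independent over $k$, so $r(n+1)^2\le\gamma((e+1)n+l)$. Letting $n\to\infty$ gives $r\le c_2(e+1)^2$. Thus $[F:k(a)]<\infty$.
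\end{proof}

We shall also use the following form of Amitsur's trick.

\begin{lem}\label{lem:amitsur}
Let $K\supseteq k$ be a subfield of $M_s(D)$, and suppose that the powers of $b\in M_s(D)$ are left independent over $K$. Then $b-\lambda$ is invertible for all but finitely many $\lambda\in k$, and the elements $(b-\lambda)^{-1}$ are left independent over $K$.
\end{lem}

\begin{proof}
Eigenvectors for distinct central eigenvalues are independent, so there are at most $s$ exceptional $\lambda$. A relation $\sum_i\kappa_i(b-\lambda_i)^{-1}=0$ gives $\sum_i\kappa_i\prod_{j\ne i}(b-\lambda_j)=0$. Hence $\sum_i\kappa_i\prod_{j\ne i}(X-\lambda_j)=0$ in $K[X]$, and every $\kappa_i$ is zero.
\end{proof}

\subsection{Tails and the index}

Fix $u\in A\setminus k$, and put $F=k(u)$, $N=FA$ and $N_j=FV^j$. These are left $F$-spaces, and $A$ acts on $N$ on the right. We have $N_jV=N_{j+1}$, and by Lemmas \ref{lem:denom} and \ref{lem:field},
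\[ N_{j+1}\ne N_j,\qquad \dim_FN_j=O(j). \]

Let $j_1<j_2<\cdots$ be a sequence such that, for each $i\in\ZZ$, the dimension of $N_{j_\nu+i}/N_{j_\nu+i-1}$ is constant for large $\nu$. Choose a non-principal ultrafilter on the indices $\nu$. Let $\Omega$ be the ultrapower of $F$, and let $N_i^*$ be the ultraproduct of the spaces $N_{j_\nu+i}$. Put
\[ T_i=\varprojlim_{l\to-\infty}N_i^*/N_l^*,\qquad T=\bigcup_{i\in\ZZ}T_i . \]
We call $T$ a \emph{tail} of $N$. It is an $\Omega$-space with a right action of $A$, and $T_iV=T_{i+1}$. The \emph{widths} $\dim_\Omega T_i/T_{i-1}$ are finite and positive.

Each $T_i$ is linearly compact. We use two standard facts about linearly compact spaces: their continuous images are closed, and a descending chain of closed subspaces with zero intersection eventually lies in any given open subspace.

A \emph{lattice} in $T^s$ is an $\Omega$-subspace $P$ with $T_l^s\subseteq P\subseteq T_i^s$ for some $l$ and $i$. For two lattices we put $[P:P']=\dim P/T_l^s-\dim P'/T_l^s$, where $l\ll0$. For $x\in U_n$ and $p<q$, right multiplication by $x$ induces a map
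\[ x_{p,q}\colon\ T_q^s/T_p^s\longrightarrow T^s_{q+n}/T^s_{p+n}. \]
We refer to the interval $(p,q]$ as a \emph{window}.

A \emph{pattern} is a finite list of prescribed values for numbers of the form $\dim T_q/T_p$ and $\dim\ker x_{p,q}$. It \emph{occurs at} $i$ if these values are taken when each $(p,q)$ is replaced by $(p+i,q+i)$. We call a tail
\begin{itemize}
\item \emph{frequent} if $\dim T_n/T_0=O(n)$ as $n\to\infty$, and every pattern that occurs somewhere occurs with positive lower density among both the positive and the negative integers;
\item \emph{uniform} if its widths are bounded, and every pattern that occurs somewhere occurs with bounded gaps.
\end{itemize}
A uniform tail is frequent.

\begin{lem}\label{lem:tails}
The module $N$ has a frequent tail. If it has a tail with bounded widths, then it has a uniform tail.
\end{lem}

\begin{proof}
The algebra $A$, the space $V$ and the element $u$ are defined over a countable subfield $k_0$ of $k$. The group $\operatorname{Aut}(k/k_0)$ acts semilinearly on $N$, preserving each $N_j$, and it has countably many orbits on each $M_s(V^n)$. Therefore the functions
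\[ j\mapsto\dim N_j/N_{j-1},\qquad j\mapsto\dim\ker\bigl(x\colon N^s_{j+m}/N^s_j\to N^s_{j+m+n}/N^s_{j+n}\bigr), \]
for all $s,m,n$ and $x\in M_s(V^n)$, form a countable set $I$. Extended by zero to negative $j$, they define a point $\xi$ of the compact metrizable space $\bigl((\mathbb N\cup\{\infty\})^I\bigr)^{\ZZ}$.

Let $S$ be the shift, and let $X$ be the set of limit points of $S^j\xi$ as $j\to+\infty$. Any point of $X$ whose width coordinates are all finite is the limit of some sequence $S^{j_\nu}\xi$. It therefore gives a tail whose numbers $\dim T_q/T_p$ and $\dim\ker x_{p,q}$ are read off from that point. Patterns correspond to countably many open and closed subsets of $X$.

A limit point of the measures $m^{-1}\sum_{j<m}\delta_{S^j\xi}$ is an invariant probability measure on $X$. The width is integrable for this measure, because $\dim N_j=O(j)$. Choose an ergodic component for which the width is integrable. By Birkhoff's theorem, almost every point gives a frequent tail.

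If a tail has bounded widths, then so does every point in the orbit closure of a corresponding point of $X$. This orbit closure contains a minimal subsystem, and any point of that subsystem gives a uniform tail.
\end{proof}

For $x\in U_n$, put $w_p=\dim T^s_{p+n}/T^s_p$ and
\[ \iota_{p,q}(x)\ =\ w_p-\dim\ker x_{p,q}\ =\ w_q-\dim\coker x_{p,q}. \]
The first formula shows that $\iota_{p,q}$ cannot increase when $q$ is increased. The second shows that it cannot increase when $p$ is decreased.

\begin{lem}\label{lem:index}
Let $T$ be a frequent tail, and let $x\in U_n$ be invertible in $M_s(D)$. Then $x$ acts bijectively on $T^s$, both $x$ and $x^{-1}$ take lattices to lattices, and for every lattice $P$,
\[ [Px:P]\ =\ \min_{p<q}\iota_{p,q}(x)\ \ge\ 0 . \]
If $s=1$ and $Nx\ne N$, the inequality is strict. If $T$ is uniform, there is an $e$ with $T_i^sx^{-1}\subseteq T^s_{i+e}$ for all $i$.
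\end{lem}

\begin{proof}
The cokernel of $x_{p,q}$ is the ultraproduct of the spaces
\[ N^s_{j+q+n}\big/\bigl(N^s_{j+q}\,x+N^s_{j+p+n}\bigr),\qquad j=j_\nu . \]
Since $x$ is injective on $N^s$, the space $N^s_{j+q+n}/N^s_{j+q}x$ has dimension $w_q$ for large $\nu$. Thus $\iota_{p,q}(x)\ge0$. If $s=1$ and $Nx\neq N$, then $N_{j+p+n}\not\subseteq Nx$ for large $j$, so $\iota_{p,q}(x)\ge1$.

Call a window \emph{tight} for $x$ if it attains the minimum of $\iota$. Any window containing a tight window is tight. Since $T$ is frequent, for each $q$ the windows $(q,r]$ with $r\gg0$ and $(p,q]$ with $p\ll0$ are tight. If $T$ is uniform, all sufficiently long windows are tight.

Suppose that $(p,q]$ and $(q,r]$ are tight, and consider the exact sequence
\[ 0\to\ker x_{p,q}\to\ker x_{p,r}\to\ker x_{q,r}\to\coker x_{p,q}\to\coker x_{p,r}\to\coker x_{q,r}\to0 . \]
By tightness the first two kernels have the same dimension, and so do the last two cokernels. Hence the maps $\ker x_{p,r}\to\ker x_{q,r}$ and $\coker x_{p,q}\to\coker x_{p,r}$ are zero. In other words,
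\[ \ker x_{p,r}\subseteq T^s_q/T^s_p\qquad\text{and}\qquad T^s_{q+n}\subseteq T_r^sx+T^s_{p+n}. \]
The first inclusion shows that an element of $T_r^s$ killed by $x$ lies in $T^s_q$ for all $q\ll0$, and so is zero. In the second we let $p\to-\infty$. Since $T_r^sx$ is closed, we get $T^s_{q+n}\subseteq T^s_rx$.

This proves that $x$ is bijective and that $x^{\pm1}$ preserve the set of lattices. It also proves the assertion about uniform tails, since there $r-q$ can be taken constant. The number $[Px:P]$ does not depend on $P$. For $p\ll q$ we have $\coker x_{p,q}=T^s_{q+n}/T^s_qx$, and so $\iota_{p,q}(x)=[T_q^sx:T_q^s]$.
\end{proof}

It follows that $M_s(D)$ acts on $T^s$ whenever $T$ is frequent, and that
\[ \ind(x):=[Px:P] \]
defines a homomorphism $\mathrm{GL}_s(D)\to\ZZ$. It vanishes on $\mathrm{GL}_s(k)$. It also vanishes on unipotent triangular matrices, as these are products of commutators. So the index of a triangular matrix is the sum of the indices of its diagonal entries.

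\subsection{A subfield that stabilizes a lattice}

\begin{lem}\label{lem:pencil}
Let $T$ be a frequent tail and let $f,g\in U_n$. Suppose that $g$ and all the $f-\lambda g$, $\lambda\in k$, are invertible in $M_s(D)$ and have the same index. Put $y=fg^{-1}$ and $K=k(y)$. Then there is $\lambda_0\in k$ such that, for every window $(p,q]$ that is tight for $f-\lambda_0g$, there is a lattice $P$ with
\[ T^s_p\subseteq P\subseteq T^s_q\qquad\text{and}\qquad PK=P . \]
In particular, every lattice is contained in a $K$-stable lattice.
\end{lem}

\begin{proof}
For each window, the rank of $(f-\lambda g)_{p,q}$ equals the generic rank of this pencil for all but finitely many $\lambda$. As $k$ is uncountable, some $\lambda_0\in k$ gives the generic rank on every window.

Let $(p,q]$ be tight for $f-\lambda_0g$. By Kronecker's normal form for pencils \cite[Chapter XII]{Ga}, there is a subspace $E$ of $T_q^s/T_p^s$ with
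\[ \dim E-\dim(Ef+Eg)=\dim\ker(f-\lambda_0g)_{p,q}. \]
Indeed, one takes for $E$ the sum of the domains of the blocks $\Omega^{m+1}\to\Omega^m$. Let $P$ and $P'$ be the preimages of $E$ and $Ef+Eg$ in $T^s_q$ and $T^s_{q+n}$. Then $Pf+Pg\subseteq P'$, and
\[ [P':P]=w_p-\dim\ker(f-\lambda_0g)_{p,q}=\ind(f-\lambda_0g). \]
Since all members of the pencil have this index, $Pg=P'$ and $P(f-\lambda g)=P'$ for every $\lambda\in k$. Hence $P(y-\lambda)=P$ for every $\lambda\in k$, and $PK=P$.
\end{proof}

The next lemma is the central point of the argument.

\begin{lem}\label{lem:curve}
For every frequent tail $T$, there are $s$, $n$ and $f,g\in M_s(V^n)$ satisfying the hypotheses of Lemma \ref{lem:pencil}.
\end{lem}

\begin{proof}
Choose $n$ with $\gamma(n)-1>\dim T_n/T_0$. Since $A$ is a domain, the index is a function on the projective space $\PP(V^n)$ of lines in $V^n$, and
\[ 0\le\ind(x)\le\dim T_n/T_0<\dim\PP(V^n). \]
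A condition $\iota_{p,q}(x)\le r$ is given by the vanishing of minors. Expanding their coefficients in a $k$-basis of $\Omega$, we see that it is Zariski closed. So each set $\{x:\ind(x)\le r\}$ is a countable union of closed subsets.

For an irreducible closed subset $Z$ of $\PP(V^n)$, let $m(Z)$ be the largest value of the index on $Z$. Among the $Z$ with $\dim Z>m(Z)$, choose one of least dimension. Then $\dim Z\ge1$. The points of $Z$ with index less than $m(Z)$ form a countable union of proper irreducible closed subsets $Z'$. If one of these had codimension one in $Z$, then
\[ \dim Z'=\dim Z-1>m(Z)-1\ge m(Z'), \]
contrary to the choice of $Z$. Hence they all have codimension at least two. As $k$ is uncountable, there is a linear subspace of codimension $\dim Z-1$ that misses all of them. Its intersection with $Z$ contains an irreducible projective curve, and the index is constant on this curve.

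Let $\Gamma$ be the normalization of the curve, let $\mathcal L$ be the pullback of $\cO(1)$, and let $x\colon\mathcal L^{-1}\to V^n\otimes\cO_\Gamma$ be the tautological map. Two general sections of $\mathcal L$ define a finite map $\pi\colon\Gamma\to\PP^1$ with $\pi^*\cO(1)=\mathcal L$. Let $s$ be its degree. Choose a line bundle $\mathcal M$ on $\Gamma$ with $H^0(\mathcal M)=H^1(\mathcal M)=0$. Then $\pi_*\mathcal M\cong\cO(-1)^s$ and $\pi_*(\mathcal M\otimes\mathcal L)\cong\cO^s$. Twisting $x$ by $\mathcal M\otimes\mathcal L$ and pushing forward, we get a map
\[ \cO(-1)^s\longrightarrow V^n\otimes\cO^s \]
on $\PP^1$, that is, a pencil spanned by two matrices $f,g\in M_s(V^n)$.

Filter the fibre over a point $t\in\PP^1$ by a composition series of $\cO_{\pi^{-1}(t)}$. This shows that, after multiplication on both sides by elements of $\mathrm{GL}_s(k)$, the member of the pencil at $t$ is triangular, and its diagonal entries represent points of our curve. So every member of the pencil is invertible in $M_s(D)$ and has index $s\,m(Z)$.
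\end{proof}

\begin{lem}\label{lem:uniform}
A frequent tail has bounded widths. Consequently $N$ has a uniform tail.
\end{lem}

\begin{proof}
Let $T$ be frequent, and take $s$, $K$ and $f-\lambda_0g$ from Lemmas \ref{lem:pencil} and \ref{lem:curve}. Choose $c$ such that $(-c,-1]$ and $(0,c]$ are tight for $f-\lambda_0g$, and let $m=\dim T^s_c/T^s_{-c}$. These three facts are recorded by a pattern. Let $G\subseteq\ZZ$ be the set of positions at which it occurs. For $i\in G$ there are $K$-stable lattices $P'$ and $P$ with
\[ T^s_{i-c}\subseteq P'\subseteq T^s_{i-1}\subseteq T^s_i\subseteq P\subseteq T^s_{i+c},\qquad \dim P/P'\le m . \]
For $n\ge 2c$ we have
\[ PU_{n-2c}\subseteq T^s_{i+n-c}\subseteq P'U_n\subseteq T^s_{i+n-1}\subseteq T^s_{i+n}\subseteq PU_n . \]
Multiplication therefore induces a surjection
\[ (P/P')\otimes_K(KU_n/KU_{n-2c})\longrightarrow PU_n/P'U_n . \]
Hence $\dim T_{i+n}/T_{i+n-1}\le me_n$, where $e_n=\dim_KKU_n/KU_{n-2c}$.

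Let $\eta>0$ be the lower density of $G$ among the negative integers. By Lemma \ref{lem:denom}(b), the $e_n$ have bounded averages. So there is an $e$ such that $\{n:e_n>e\}$ has upper density less than $\eta$. For any $l\in\ZZ$ we can then find $n\ge2c$ with $l-n\in G$ and $e_n\le e$. Thus $\dim T_l/T_{l-1}\le me$. The last assertion follows from Lemma \ref{lem:tails}.
\end{proof}

\subsection{A filtration on $M_s(D)$}\label{ss:filt}

In this subsection and the next, $T$ is a uniform tail, and $s$ and $K=k(y)$ are obtained by applying Lemmas \ref{lem:pencil} and \ref{lem:curve} to $T$. There is $c\ge1$ such that every window of length $c$ is tight for $f-\lambda_0g$. Hence the lattices $P_i=T_i^sK$ are $K$-stable and satisfy
\[ T_i^s\subseteq P_i\subseteq T^s_{i+c}. \]
Put $\cD=M_s(D)$ and
\[ \cD_e=\{x\in\cD: P_ix\subseteq P_{i+e}\text{ for all }i\in\ZZ\}. \]
This is an increasing ring filtration with $K\subseteq\cD_0$ and $U_n\subseteq\cD_{n+c}$. It is exhaustive by Lemma \ref{lem:index}. It is separated because the simple ring $\cD$ acts faithfully on $T^s$. Since $P_{i+n-c}\subseteq T^s_{i+n}\subseteq P_iU_n$, we have
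\begin{equation}\label{eq:detect}
U_nx\subseteq\cD_{e+n-c}\quad\Longrightarrow\quad x\in\cD_e .
\end{equation}

\begin{lem}\label{lem:finite}
The left $K$-spaces $\cD_e/\cD_{e-1}$ have finite dimension, bounded independently of $e$.
\end{lem}

\begin{proof}
Let $m=2c+1$. For a finite-dimensional left or right $K$-subspace $Y$ of $\cD$,
\begin{equation}\label{eq:sum}
\sum_{l\in\ZZ}\dim_K\,(Y\cap\cD_l)/(Y\cap\cD_{l-m})\ \le\ m\dim_KY .
\end{equation}
By Lemma \ref{lem:denom} there is an integer $c'$ such that, for all $r\ge1$, the left $K$-spaces $KU_rk[y]_{\le r}$ and $KU_{2r}$ and the right $K$-space $k[y]_{\le r}U_rK$ have dimension at most $c'r$. Put $\beta=4mc'$.

Let $W$ be a finite subset of $\cD_e$ that is left independent over $K$ modulo $\cD_{e-1}$. We show that $|W|\le\beta^2$. Choose $r>\beta$ so large that $k[y]_{\le\beta}Wb\subseteq U_r$ for some nonzero $b\in A$. Then $KU_rk[y]_{\le\beta}W$ has left dimension at most $c'r$. By \eqref{eq:sum}, each of the following conditions fails for at most $r/4$ values of $n\in\{1,\dots,r\}$. We fix an $n$ that satisfies all three.
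\begin{enumerate}[(i)]
\item The image of $KU_nk[y]_{\le r}$ in $\cD_{n+c}/\cD_{n-c-1}$ has left dimension at most $\beta$.
\item The image of $k[y]_{\le r}U_nK$ in $\cD_{n+c}/\cD_{n-c-1}$ has right dimension at most $\beta$.
\item The image of $KU_nk[y]_{\le\beta}W$ in $\cD_{n+c+e}/\cD_{n-c-1+e}$ has left dimension at most $\beta$.
\end{enumerate}

Let $B$ be the image of $KU_nK$ in $\cD_{n+c}/\cD_{n-c-1}$. By (i), the increasing images of $KU_nk[y]_{\le i}$ agree for two consecutive values $i,i+1$ with $i\le\beta$. So the image of $KU_nk[y]_{\le\beta}$ is stable under right multiplication by $y$. Nonzero elements of $k[y]$ act injectively, and hence bijectively, on this finite-dimensional left $K$-space. It is therefore equal to $B$. In the same way, (ii) shows that $B$ has right dimension at most $\beta$. By (iii), $B':=BW$ has left dimension at most $\beta$.

Let $H$ be the space of left $K$-linear maps $B\to B'$. We make it a $K$-space through the right action of $K$ on $B$. Right multiplication defines a $K$-linear map $KW\to H$, and this map is injective by \eqref{eq:detect}.

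It remains to bound $\dim_KH$. The bimodule $B$ is a module of finite length over the commutative ring $K\otimes_kK$, so its composition factors are fields $K'$. The dual of $K'$ with respect to the left copy of $K$ is one-dimensional over $K'$. It follows that $\dim_KH$ is the right dimension of $B$ times the left dimension of $B'$. Thus $|W|\le\beta^2$.
\end{proof}

\begin{lem}\label{lem:small}
There is a nonzero $\tau\in D\cap\cD_{-1}$, and there is a nonzero $b\in A$ with $\ind(b)>0$.
\end{lem}

\begin{proof}
We first show that $\cD_{-l}\neq0$ for every $l$. Suppose not. By Lemma \ref{lem:finite}, $\dim_K\cD_e=O(e)$, and so $\cD$ has countable left dimension over $K$.

Let $Y=\cD_{c+1}\supseteq U_1$, and form the graded ring
\[ G=K\oplus Y/K\oplus Y^2/Y\oplus\cdots . \]
It is generated in degree one over $K$, and the left dimensions of the $G_n$ have bounded averages. By \eqref{eq:detect} with $x=1$, we have $U_n\not\subseteq\cD_{n-c-1}$. So the chain $Y^n$ does not stabilize, and every $G_n$ is nonzero.

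By Zorn's lemma, $G$ has a graded quotient $R$ that is nonzero in every degree, while each nonzero homogeneous ideal of $R$ contains $R_n$ for all large $n$. The product of two such ideals is nonzero. Hence, for every nonzero homogeneous $v\in R$, we have $R_nv\ne0$ for all $n$, and $vzv\neq0$ for some homogeneous $z$.

For a homogeneous left ideal $I$ of $R$, let $\delta(I)$ be a fixed Banach limit of the bounded sequence $m^{-1}\sum_{n\le m}\dim_KI_n$. This function is additive and invariant under shifts of the grading, and $\delta(I)\ge1$ when $I\ne0$. Among the nonzero homogeneous $v$ of positive degree, choose one for which $\delta(Rv)$ exceeds its infimum by less than $1$. Choose a homogeneous $z$ with $vzv\ne0$. Right multiplication by $zv$ maps $Rv$ onto $Rvzv\subseteq Rv$. Its kernel has $\delta<1$, and so is zero. Thus $zv$ is not nilpotent.

Lift $zv$ to an element $x\in Y^n$, where $n\ge1$ is the degree of $zv$. Then $x^i\notin Y^{ni-1}$ for all $i\ge1$, so the powers of $x$ are left independent over $K$. By Lemma \ref{lem:amitsur}, $\cD$ has uncountable dimension over $K$. This is a contradiction.

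Now take a nonzero element of $\cD_{-2c-1}$ and let $\tau$ be one of its nonzero entries. The matrix units lie in $\cD_c$, so the scalar matrix $\tau$ lies in $\cD_{-1}$. Since $P_i\tau\subseteq P_{i-1}$ for all $i$, we have $\ind(\tau)<0$. Writing $\tau=ab^{-1}$ with $a,b\in A$, we get $\ind(b)>\ind(a)\ge0$.
\end{proof}

\subsection{The completion}

Let $\cB$ be the completion of $\cD$, with its filtration $(\cB_e)$. By Lemma \ref{lem:finite}, each $\cB_e$ is a linearly compact left $K$-space. Choose $d\geq 1$ with $\tau^{-1}\in\cB_d$. For left ideals $I\subseteq I'$ of $\cB$, we filter $Y=I'/I$ by the images $Y_e$ of $I'\cap\cB_e$. A subset of $Y$ is \emph{bounded} if it lies in some $Y_e$.

\begin{lem}\label{lem:artin}
Every left ideal $I$ of $\cB$ is closed, and $I\cap\cB_0$ is a finitely generated $\cB_0$-module. The ring $\cB$ has finite length as a left module over itself.
\end{lem}

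\begin{proof}
Let $J$ be the closure of $I$ and let $J_e=J\cap\cB_e$. Choose $x_1,\dots,x_r\in I\cap\cB_0$ spanning $J_0/J_{-d}$ over $K$. Since $J_{-d}\subseteq\tau J_0$, we have $J_0=\sum Kx_i+\tau J_0$. Iterating and using completeness gives $J_0=\sum\cB_0x_i$. Hence $J=\bigcup_n\tau^{-n}J_0\subseteq I$.

Now let $Y=I'/I$ be nonzero. Its filtration is separated, so each nonzero $v\in Y$ has an order $|v|=\min\{e:v\in Y_e\}$. We have $|v|+1\le|\tau^{-1}v|\le|v|+d$. So the orders of the elements $\tau^nv$, $n\in\ZZ$, meet every interval of $d$ consecutive integers, and $Y_d/Y_0\neq0$. It follows that the length of $\cB$ is at most $\dim_K\cB_d/\cB_0$.
\end{proof}

We write $\ell(T)$ for the length of $\cB$.

\begin{lem}\label{lem:places}
Let $L\subseteq D$ be a subfield that is the function field of a smooth projective curve $\Gamma$ over $k$. There is a set $\Pi$ of at most $\ell(T)$ points of $\Gamma$ such that, for $x\in L$, the set $k[x]$ is bounded in $\cB$ if and only if $x$ is regular on $\Pi$.
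\end{lem}

\begin{proof}
Let $Y$ be a subquotient of the $(\cB,L)$-bimodule $\cB$. Say that $x\in L$ is \emph{bounded on} $Y$ if $Y_0k[x]$ is bounded. Every bounded subset of $Y$ lies in some $\tau^{-n}Y_0$. So $x$ is bounded on $Y$ if and only if it stabilizes a bounded open $\cB_0$-submodule, and in that case $Y_ek[x]$ is bounded for every $e$. As $L$ is commutative, the elements bounded on $Y$ form a $k$-subalgebra $\cO_Y$ of $L$.

If $Y'\subseteq Y$ is a sub-bimodule, then $\cO_Y=\cO_{Y'}\cap\cO_{Y/Y'}$. One inclusion is clear. For the other, let $x$ be bounded on $Y'$ and on $Y/Y'$. Choose a bounded open $\cB_0$-submodule $Q$ of $Y$ whose image in $Y/Y'$ is stable under $x$. Then $Qx\subseteq Q+Y'_e$ for some $e$. Hence $Q+Y_e'k[x]$ is bounded, open and stable under $x$.

The bimodule $\cB$ has a composition series of length at most $\ell(T)$. A valuation ring of $L$ containing $k$ is either $L$ or the local ring of a point of $\Gamma$. So it is enough to show that $\cO_Y$ is a valuation ring when $Y$ is a simple bimodule. Let $0\ne x\in L$, and consider the descending chain of open $\cB_0$-submodules
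\[ Q_n=\{v\in Y_0: vx^i\in Y_0\text{ for }0\le i\le n\}. \]

Suppose first that $\bigcap Q_n\ne0$. The elements $v$ for which $vk[x]$ is bounded then form a nonzero sub-bimodule, which must be $Y$. As $Y_0$ is finitely generated over $\cB_0$, we get $x\in\cO_Y$.

Suppose instead that $\bigcap Q_n=0$. By linear compactness, some $Q_n$ lies in the open subspace $Y_0x$. Then $Q_nx^{-1}\subseteq Q_n$, and so $x^{-1}\in\cO_Y$.
\end{proof}

\subsection{The main results}\label{ss:main}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $k'$ be an algebraically closed extension of $k$. Since $k$ is algebraically closed, $A\otimes_kk'$ is again a domain of quadratic growth. Finite generation of a subalgebra and its number of points at infinity are unaffected by this extension. So we may assume that $k$ is uncountable.

Choose any $u\in A\setminus k$ and a uniform tail $T$ of $k(u)A$. By Lemma \ref{lem:small}, there is $b\in A$ with $\ind_T(b)>0$. In particular $b\notin k$. Choose a uniform tail $T'$ of $k(b)A$, and put $\ell=\max(\ell(T),\ell(T'))$.

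Let $C$ be a subalgebra of $A$ of GK dimension one. It is commutative by the Small-Warfield theorem and Tsen's theorem. By Lemma \ref{lem:field}, its field of fractions $L$ is the function field of a smooth projective curve $\Gamma$.

\smallskip
\emph{Step 1. At least one of $\ind_T$ and $\ind_{T'}$ is not identically zero on $L^\times$.}

Suppose that $\ind_T$ vanishes on $L^\times$, and choose $a\in C\setminus k$. Lemma \ref{lem:pencil} applies to $T$ with $f=a$ and $g=1$. So every lattice in $T$ is contained in a $k(a)$-stable lattice.

If the powers of $b$ were right dependent over $k(a)$, we would have $k[b]\subseteq\sum_{i<l}b^ik(a)$ for some $l$. Then $T_0k[b]$ would be a lattice stable under $b$, contrary to $\ind_T(b)>0$. Hence the elements $b^ia^j$ are independent over $k$, and the powers of $a$ are left independent over $k(b)$.

The space $k(b)A$ has countable dimension over $k(b)$. By Lemma \ref{lem:amitsur}, there is $\lambda\in k$ with $(a-\lambda)^{-1}\notin k(b)A$. Thus $1\notin k(b)A\,(a-\lambda)$, and $\ind_{T'}(a-\lambda)>0$ by Lemma \ref{lem:index}.

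\smallskip
From now on we work with one of the two tails whose index is nonzero on $L^\times$, and we use the notation of \S\ref{ss:filt} for that tail. Let $\Pi\subseteq\Gamma$ be the set given by Lemma \ref{lem:places}, so that $|\Pi|\le\ell$.

\smallskip
\emph{Step 2. An element of $C$ that is regular on $\Pi$ is a scalar.}

Suppose that $x\in L^\times$ is regular on $\Pi$. Then $k[x]\subseteq\cD_e$ for some $e$, so each $P_ik[x]$ is an $x$-stable lattice between $P_i$ and $P_{i+e}$. In particular $\ind(x)\le0$. If $\Pi$ were empty, this would apply to both $x$ and $x^{-1}$, and the index would vanish on $L^\times$. So $\Pi$ is nonempty.

Now suppose that $x\in C\setminus k$ is regular on $\Pi$. After subtracting a scalar, we may assume that $x$ vanishes at a point of $\Pi$. Since $x\in A$, we have $\ind(x)\ge0$. Hence $x$ maps each lattice $P_ik[x]$ onto itself. It follows that $k[x^{-1}]\subseteq\cD_e$, so $x^{-1}$ is regular on $\Pi$. This is a contradiction.

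\smallskip
\emph{Step 3. The algebra $C$ is finitely generated, and its points at infinity lie in $\Pi$.}

Choose a finitely generated subalgebra $C_0$ of $C$ with field of fractions $L$. We take it large enough that every point of $\Pi$ which is a pole of an element of $C$ is a pole of an element of $C_0$. Let $\Sigma$ be the finite set of points at infinity of $C_0$, and let $\cO_\Sigma\subseteq L$ be the ring of functions regular on $\Sigma$. By Step 2, $C\cap\cO_\Sigma=k$.

The algebra $C_0$ has finite codimension in its normalization $\cO(\Gamma\setminus\Sigma)$. Also
\[ L\big/\bigl(\cO(\Gamma\setminus\Sigma)+\cO_\Sigma\bigr)\cong H^1(\Gamma,\cO_\Gamma) \]
is finite-dimensional. So $C/C_0$ embeds in the finite-dimensional space $L/(C_0+\cO_\Sigma)$. Thus $C$ is a finite $C_0$-module. It is therefore finitely generated, and $\Sigma$ is its set of points at infinity.

Finally, let $t\in\Sigma$. The functions with no pole outside $t$ form an infinite-dimensional subspace of $\cO(\Gamma\setminus\Sigma)$, so $C_0$ contains a non-constant one. By Step 2, $t\in\Pi$. Hence $|\Sigma|\le\ell$.
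\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Bell and Small \cite{BS} proved that in a finitely generated domain of GK dimension two over an algebraically closed field that does not satisfy a polynomial identity, the centralizer of a non-scalar element is a commutative domain of GK dimension one. The result now follows from Theorem \ref{thm:main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:null}]
By Theorem \ref{thm:main1}, if $a\in A\setminus k$ then $a-\lambda$ is a unit of $A$ for only finitely many $\lambda\in k$. Otherwise $a$ and these inverses would generate a subalgebra of $k(a)$ that is not finitely generated. Hence $A$ has zero Jacobson radical and is not a division ring.

A proper prime factor of $A$ has GK dimension at most one \cite[Proposition 3.15]{KL}, and so satisfies a polynomial identity \cite{SW}. Finitely generated algebras that satisfy a polynomial identity satisfy the Nullstellensatz \cite[\S13.10]{MR}. This proves the assertion about prime factors.

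Let $Y=vA$ be a simple right module. Since $A$ is not a division ring, $v$ is killed by a nonzero element of some $V^e$. Thus $\dim vV^n\le\gamma(n)-\gamma(n-e)$ for $n\ge e$, and so $\sum_{n\le m}\dim vV^n=O(m^2)$.

Suppose that $\phi$ is a non-scalar endomorphism of $Y$. It is transcendental over $k$, and $\phi(v)\in vV^l$ for some $l$. If $Y$ is infinite-dimensional over $k(\phi)$, then $vV^n$ contains $n+1$ elements independent over $k(\phi)$. Applying $1,\phi,\dots,\phi^n$ to them gives $\dim vV^{(l+1)n}\ge(n+1)^2$ for all $n$, which contradicts the estimate above. So $Y$ is finite-dimensional over $k(\phi)$, and $A/\operatorname{ann}(Y)$ satisfies a polynomial identity. The Nullstellensatz for this factor then shows that $\phi$ is algebraic over $k$, a contradiction.
\end{proof}

\section{Concluding remarks}

We end with some examples that mark the limits of these results.

Theorems \ref{thm:main1} and \ref{thm:main2} both fail for cubic growth, even for noetherian domains. Let $k$ have characteristic zero, let
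\[ R=k\bigl[h,\ (h+i)^{-1}: i\in\ZZ\bigr], \]
and let $A=R[t,t^{-1};\sigma]$, where $\sigma(h)=h+1$. Then $A$ is a noetherian domain generated by $h^{\pm1}$ and $t^{\pm1}$. By partial fractions, the words of length $n$ in these generators lie in the span of the elements $h^lt^j$ and $(h+i)^{-l}t^j$ with $l,|i|,|j|\le n$. So their span has dimension $O(n^3)$. The centralizer of $h$ is $R$, which has GK dimension one and is not finitely generated.

The bound $\ell$ must depend on $A$. Again let $k$ have characteristic zero, and let $p\in k[x]$ have $m$ distinct roots. The ring of differential operators $k[x,p^{-1}][\partial]$ is a domain of quadratic growth that satisfies no polynomial identity. The centralizer of $x$ is $k[x,p^{-1}]$, which has $m+1$ points at infinity. When $m\ge1$ it is not a finite module over $k[x]$, so this part of Amitsur's theorem does not extend to all domains of quadratic growth.

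We have not treated domains of GK dimension two whose growth is faster than quadratic, so the question of finite generation remains open for them. We know of no such domain. Our argument uses the quadratic upper bound to obtain tails of finite width, and hence an integer-valued index. We have also not treated arbitrary base fields. Theorem \ref{thm:main1} gives finite generation over any field $k$ for which $A\otimes_k\overline k$ is a domain, since finite generation descends. Without that assumption, the space $\PP(V^n)$ in Lemma \ref{lem:curve} can have geometric points that are zero divisors, and the index is not defined there.

\end{document}
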